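# Ekpyrotic Solutions from Heterotic Strings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct ekpyrotic solutions of the four-dimensional theory that describes heterotic strings on generalized half-flat manifolds. Two Kähler moduli, two complex structure moduli, cubic prepotentials and one torsion parameter suffice. At early times the scale factor behaves as $(-t)^{1/13}$ for magnetic torsion and as $(-t)^{1/5}$ for electric torsion. These phases last arbitrarily many e-folds and are nonlinearly stable against homogeneous perturbations of all ten real moduli. We also prove a sharp bound on ekpyrosis, in terms of the gravitino mass, for every two-derivative $\mathcal N=1$ supergravity. It forbids an ekpyrotic power law that continues to the big crunch, and it explains why the STZ models have no such phase.

## 1 Introduction

Heterotic compactifications have few fluxes with which to build a scalar potential. Half-flat and generalized half-flat manifolds supply additional parameters through their intrinsic torsion, and their effective theories are known explicitly [1, 2]. It is natural to ask which cosmologies these theories allow.

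Ali and Haque [3] studied this question for the STZ models, which have one Kähler and one complex structure modulus. They searched for solutions $a\propto|t|^P$ that are accelerating ($P>1$) or ekpyrotic ($P<1/3$), and found neither. They left models with more moduli as an open problem. In this paper we address its ekpyrotic half. Tree-level obstructions to acceleration are discussed in [4], and we add nothing to them.

An ekpyrotic phase [5] is a contraction with $\varepsilon\equiv-\dot H/H^2>3$, where $\varepsilon=1/P$ for a power law. A canonical scalar with $V\propto-e^{c\psi}$ and $c^2>6$ produces one, with $P=2/c^2$ [6]. During such a phase $a^3|H|$ grows, so the energy fraction in shear, proportional to $(a^3H)^{-2}$, is diluted [7].

Later work has mostly found obstacles. Uzawa [8] derived no-go results for type II compactifications from the dilaton and volume dependence of the potential. Lehners [9] argued that negative F-term potentials are generically not steep. Bernardo and Brandenberger [10] noted that the standard moduli stabilization schemes do not appear to give a long enough steep region. Shiu, Tonioni and Tran [11] proved bounds for multi-exponential potentials and pointed out tensions with controlled string constructions. On the constructive side, Koehn, Lehners and Ovrut [12] chose a superpotential by hand so that its leading contribution to $V$ cancels and a negative subleading term remains.

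We obtain three results.

1. In any two-derivative $\mathcal N=1$ supergravity, $a^3|H|$ grows during contraction by at most the initial value of $1+m^2/H^2$, where $m$ is the gravitino mass. The bound is sharp. It excludes the exact ekpyrotic solutions sought in [3], for any number of moduli and any corrections to $K$ and $W$.
2. In the STZ models, the growth of $a^3|H|$ at bounded $\varepsilon$ has a bound independent of the fluxes. Ekpyrotic power laws therefore do not occur even asymptotically.
3. With two moduli in each sector, there are stable ekpyrotic phases of unlimited length, with $P=1/13$ and $P=1/5$.

The third result uses a cancellation like that of [12], but here the cubic prepotential and a single torsion parameter produce it without tuning. To our knowledge these are the first ekpyrotic solutions in this class of compactifications. As in [3], all statements concern the four-dimensional theory.

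Section 2 collects the Kähler potential and superpotential. Section 3 proves the general bound and section 4 treats the STZ models. Section 5 constructs the solutions, and section 6 discusses their limitations. Two algebraic computations are given in the appendix.

## 2 The Models: Kähler Potential and Superpotential

We set $8\pi G=1$. The scalar Lagrangian is $-K_{I\bar J}\,\partial\Phi^I\cdot\partial\bar\Phi^{\bar J}-V$, with $K_{I\bar J}$ positive definite and

$$V=|F|^2-3m^2+V_D,\qquad F_I=e^{K/2}D_IW,\qquad m=e^{K/2}|W|,\qquad V_D\ge0. \tag{1}$$

Norms are taken with the Kähler metric.

### 2.1 The Kähler Potential

Let $s$, $v^i$ and $z^a$ be the imaginary parts of the axion-dilaton $S$, the Kähler moduli $T^i$ and the complex structure moduli $Z^a$. The real parts are the axions $\theta$. At large volume and large complex structure, up to a constant,

$$K=-\ln s-\ln\mathcal K(v)-\ln\mathcal F(z),\qquad \mathcal K=\tfrac16d_{ijk}v^iv^jv^k,\quad \mathcal F=\tfrac16\tilde d_{abc}z^az^bz^c. \tag{2}$$

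### 2.2 The Superpotential

Let $\mathscr G=-\tfrac16\tilde d_{abc}Z^aZ^bZ^c/Z^0$ and $\mathscr G_A=\partial\mathscr G/\partial Z^A$, with $Z^0=1$ after differentiation. The superpotential is [1, 2]

$$W=(n_A-p_{Ai}T^i)Z^A-(n^A-q^A_iT^i)\mathscr G_A. \tag{3}$$

Here $n_A,n^A$ are $H$ fluxes, $p_{Ai}$ is electric torsion and $q^A_i$ is magnetic torsion. They obey

$$p_{Ai}q^A_j-q^A_ip_{Aj}=0,\qquad n^Ap_{Ai}-n_Aq^A_i=0. \tag{4}$$

The order $\alpha'$ terms used in [3] are at least quadratic in the $E_6$ matter fields. Setting those fields to zero is therefore consistent, and we do so in sections 4 and 5. Appendix A.1 then gives

$$V=e^K\Big[2|W-iv^iW_i|^2-4\mathcal K\mathcal K^{ij}W_i\overline{W_j}+2|W-iz^aW_a|^2-4\mathcal F\mathcal F^{ab}W_a\overline{W_b}\Big]. \tag{5}$$

Subscripts on $W$ denote derivatives, and $\mathcal K^{ij}$, $\mathcal F^{ab}$ are the inverse Hessians of the two cubics.

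## 3 Contraction in $\mathcal N=1$ Supergravity

In this section $K$ and $W$ are arbitrary. We allow an extra component with density $\rho$ and pressure $p$ satisfying $\rho\ge|p|$. This covers radiation, dust, homogeneous shear and negative spatial curvature. The Friedmann equations are

$$3H^2=|\dot\Phi|^2+V+\rho,\qquad \dot H=-|\dot\Phi|^2-\tfrac12(\rho+p). \tag{6}$$

We count e-folds by $N=-\ln a$, and a prime on a dynamical variable means $d/dN$.

**Theorem 1.** *Suppose $H<0$ on $[t_0,t_1)$. Then $Q=a^3(H^2+m^2)/|H|$ is non-increasing, and so*

$$\frac{(a^3|H|)(t)}{(a^3|H|)(t_0)}\le1+\frac{m^2}{H^2}\bigg|_{t_0}. \tag{7}$$

*If $a\to0$ at a finite $t_1$, then $a^3\le3Q(t_0)(t_1-t)$. In particular, no solution behaves as $(t_1-t)^P$ with $0<P<1/3$ at the crunch. The right side of (7) cannot be lowered for any initial value of $m/|H|$.*

**• Analysis.** Put $M=e^{K/2}W$. Then $\frac{d}{dt}m^2=2\,\mathrm{Re}(\bar MF_I\dot\Phi^I)$, and (6) gives $\dot H+3H^2=V+\frac12(\rho-p)$. Since $Q=-a^3(H+m^2/H)$,

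$$
\begin{aligned}
-\frac{\dot Q}{a^3}&=\dot H+3H^2+3m^2+\frac1H\frac{dm^2}{dt}-\frac{m^2\dot H}{H^2}\\
&=\Big|F_I+\frac MHK_{I\bar J}\dot{\bar\Phi}^{\bar J}\Big|^2+V_D+\frac{\rho-p}2+\frac{m^2(\rho+p)}{2H^2}\ \ge0 .
\end{aligned}
$$

This completion of the square uses the same structure of $V$ as the positive energy theorems of [13]. Now $a^3|H|\le Q\le Q(t_0)$, which is (7). Integrating $-\frac{d}{dt}a^3\le3Q(t_0)$ up to $t_1$ gives the bound on $a^3$.

For sharpness, fix $r_0>r_1>0$ and a constant $\varepsilon$ with $3<\varepsilon<3+3r_1^2$. Solve

$$r'=-\varepsilon r+\sqrt{\varepsilon(3r^2+3-\varepsilon)}=-\frac{(\varepsilon-3)(1+r^2)}{r+\sqrt{(3r^2+3-\varepsilon)/\varepsilon}}$$

from $r(0)=r_0$ until $r(N_1)=r_1$. Define $\psi=\sqrt{2\varepsilon}\,N$ and $m(\psi)=re^{\varepsilon N}$. This function is real analytic on a closed interval, so it extends holomorphically to a neighbourhood.

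Take $K=-\frac12(\Phi-\bar\Phi)^2$ and $W=m(\sqrt2\,\Phi)$. The real axis $\Phi=\psi/\sqrt2$ is a consistent truncation, and on it

$$V=2m_\psi^2-3m^2=-(\varepsilon-3)e^{\sqrt{2\varepsilon}\,\psi}.$$

Hence $H=-e^{\varepsilon N}$ and $\psi=\sqrt{2\varepsilon}\,N$ form a solution, with $m/|H|=r$. Along it $\ln(a^3|H|)$ grows by

$$(\varepsilon-3)N_1=\int_{r_1}^{r_0}\frac{r+\sqrt{(3r^2+3-\varepsilon)/\varepsilon}}{1+r^2}\,dr .$$

Letting $\varepsilon\to3$ and then $r_1\to0$ gives $\ln(1+r_0^2)$. ∎

A long ekpyrotic phase must therefore start with $m\gg|H|$. At bounded $\varepsilon$ this requires $|V|\ll m^2$, which is the approximate no-scale condition [14].

From now on the universe is spatially flat and $\rho=p=0$. Then $\varepsilon=|\Phi'|^2$, $V=(3-\varepsilon)H^2$ and $(\ln|H|)'=\varepsilon$.

## 4 STZ on Generalized Half-flat Manifolds

Here $K=-\ln(sv^3z^3)$ and $W=A(Z)-TB(Z)$, where $A$ and $B$ are real polynomials of degree at most three. The constraint (4) becomes

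$$\langle A,B\rangle\equiv AB_{ZZZ}-A_ZB_{ZZ}+A_{ZZ}B_Z-A_{ZZZ}B=0. \tag{8}$$

The left side does not depend on $Z$. Half-flat mirror manifolds have constant $B$.

**Theorem 2.** *For each $\varepsilon_{\max}$ there is a constant $C$, independent of all flux and torsion parameters, with the following property. On any interval of contraction with $\varepsilon\le\varepsilon_{\max}$, the quantity $a^3|H|$ grows by at most a factor $C$. In particular, $\varepsilon$ cannot tend to a finite limit above $3$ as $N\to\pm\infty$.*

**• Analysis.** The case $W\equiv0$ is trivial. Otherwise, move a given point to $S=T=Z=i$ by real shifts and rescalings of the fields, and absorb the constant change of $K$ into $W$. These maps are isometries, and they preserve (8) and the form of $W$. Let $\mathbf f\in\mathbb R^8$ be the resulting coefficients of $A$ and $B$, regarded as a function of the point.

The potential is a fixed quadratic form in $\mathbf f$. The derivatives of $\mathbf f$ along an invariant orthonormal frame are fixed linear functions of $\mathbf f$. So there is a universal constant $C_0$ with

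$$m^2+|\nabla V|+|\nabla\nabla V|\le C_0|\mathbf f|^2,\qquad \big|\nabla\ln|\mathbf f|\big|\le C_0. \tag{9}$$

Appendix A.2 shows that (8) and $V=\nabla V=0$ force $\mathbf f=0$. The unit vectors satisfying (8) form a compact set, so there is also a universal $c_0>0$ with

$$|V|+|\nabla V|\ge c_0|\mathbf f|^2. \tag{10}$$

On an interval shorter than one e-fold the growth is at most $e^{\varepsilon_{\max}}$. So let the interval start at $N=0$ and contain $[0,1]$, and put $X=|\mathbf f|^2/H^2$ at $N=0$. The field equation is

$$\frac{D\Phi'}{dN}+(\varepsilon-3)\Phi'=-\frac{\nabla V}{2H^2}. \tag{11}$$

The quantities $|\Phi'|$, $(\ln|H|)'$ and $|V|/H^2$ are bounded in terms of $\varepsilon_{\max}$. By (9), the covariant derivative of $\nabla V/H^2$ along the path is at most $C_1X$ on $[0,1]$, with $C_1$ depending only on $\varepsilon_{\max}$.

If $X$ is large, (10) gives $|\nabla V|/H^2\ge c_0X/2$ at $N=0$. The component of $\nabla V/H^2$ along a suitable parallel unit vector is then at least $c_0X/4$ for $N\le\min(1,c_0/4C_1)$. Integrate that component of (11) over this range. The left side is bounded in terms of $\varepsilon_{\max}$, so $X$ is too. Finally $m^2/H^2\le C_0X$ at $N=0$, and (7) gives the claim. ∎

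## 5 Two-parameter Models on Generalized Half-flat Manifolds

We now take Kähler moduli $T^1,T^2$ with imaginary parts $v_1,v_2$, and complex structure moduli $Z,Y$ with imaginary parts $z,y$. Let

$$\mathcal K=v_1^2v_2,\qquad \mathcal F=y(z^2+\gamma y^2),\qquad W=\lambda T^1\,\Pi(Z,Y),\qquad u\equiv y^2/z^2. \tag{12}$$

We consider two models, with $\lambda\ne0$.

| model | $\gamma$ | $\Pi$ | non-zero parameter in (3) | range |
|---|---|---|---|---|
| magnetic | $+1$ | $YZ$ | $q^Z_1=-\lambda/2$ | $0<u<1/3$ |
| electric | $-1$ | $Z$ | $p_{Z1}=-\lambda$ | $0<u<1$ |

Both satisfy (4) trivially. Write $\varphi=(\ln s,\ln v_1,\ln v_2,\ln z,\ln y)$. The kinetic energy of these five fields is $\frac14g(\dot\varphi,\dot\varphi)$, where

$$g=\mathrm{diag}(1,2,1)\oplus\frac1{(1+\gamma u)^2}\begin{pmatrix}2(1-\gamma u)&4\gamma u\\4\gamma u&1+3u^2\end{pmatrix}. \tag{13}$$

The last block has determinant $2(1-3\gamma u)/(1+\gamma u)^2$, so $g$ is positive in the stated ranges. In terms of their canonical momenta $\pi_I$, the axions have kinetic energy

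$$\mathcal T=a^{-6}\sum_{I,J}g^{IJ}e^{\varphi^I+\varphi^J}\pi_I\pi_J. \tag{14}$$

Since $\mathcal K^{11}=0$, equation (5) becomes

$$V=\frac{\lambda^2}{s\mathcal K\mathcal F}\Big\{2\theta_1^2|\Pi|^2+|T^1|^2\Big[2|\Pi-iz\Pi_Z-iy\Pi_Y|^2+\frac{2\mathcal F\big(3\gamma y|\Pi_Z|^2-2z\,\mathrm{Re}\,\Pi_Z\overline{\Pi_Y}+y|\Pi_Y|^2\big)}{z^2-3\gamma y^2}\Big]\Big\}.$$

We split $V=V_0+V_1$, where $V_0$ is the value at zero axions, and set $b=\theta_1/v_1$, $\alpha=\theta_Z/z$, $\beta=\theta_Y/y$.

In the magnetic model, $\Pi-iz\Pi_Z-iy\Pi_Y=yz(1+\alpha\beta)$, and

$$
\begin{aligned}
V_0&=-\frac{2\lambda^2y^3}{sv_2(z^2+y^2)},\\
V_1&=\frac{\lambda^2y}{sv_2(1+u)}\Big\{2b^2\big[(1+\alpha^2)(1+\beta^2)-u\big]+(1+b^2)U\Big\},\\
U&=2\alpha^2\beta^2+\frac{2(1+u)(\alpha^2+3u\beta^2)-16u\alpha\beta}{1-3u}.
\end{aligned}\tag{15}
$$

In the electric model,

$$V_0=-\frac{6\lambda^2y}{sv_2(z^2+3y^2)},\qquad V_1=\frac{2\lambda^2}{sv_2y(1-u)}\Big\{\frac{1+3u^2}{1+3u}\,b^2+\alpha^2+2b^2\alpha^2\Big\}. \tag{16}$$

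In both models $V_1\ge0$. For (15) this follows from $16u<3(1+u)^2$ when $u<1/3$. At zero axions $V/m^2$ equals $-2u$ in the magnetic model and $-6u(1-u)/(1+3u)$ in the electric one. The no-scale cancellation required by Theorem 1 thus occurs as $u\to0$.

With $w=\varphi'$, the equations for $\varphi$ are

$$\frac{Dw}{dN}+(\varepsilon-3)w=-\frac{2}{H^2}\,g^{-1}\partial(V+\mathcal T),\qquad \varepsilon=\tfrac14g(w,w)+\frac{\mathcal T}{H^2}. \tag{17}$$

Here $D$ is the connection of $g$, and $\partial$ differentiates with respect to $\varphi$ at fixed $\theta$, $\pi$ and $a$.

### 5.1 Power-law Solutions

As $u\to0$, the metric tends to $g_0=\mathrm{diag}(1,2,1,2,1)$ and $V_0$ becomes a single exponential. Define $w_*=\lim_{u\to0}2g^{-1}\partial\ln|V_0|$, $\varepsilon_*=\frac14g_0(w_*,w_*)$ and $k=2(w_*^y-w_*^z)$. Their values are:

| model | $w_*$ | $\varepsilon_*$ | $k$ |
|---|---|---|---|
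| magnetic | $(-2,0,-2,-2,6)$ | $13$ | $16$ |
| electric | $(-2,0,-2,-2,2)$ | $5$ | $8$ |

**Theorem 3.** *Each model has a contracting solution with vanishing axions that extends to $t=-\infty$. In that limit $w\to w_*$, $\varepsilon\to\varepsilon_*$ and*

$$a\propto(-t)^{1/\varepsilon_*}\big(1+O(|t|^{-k/\varepsilon_*})\big).$$

*Thus $P=1/13$ in the magnetic model and $P=1/5$ in the electric model.*

**• Analysis.** The action is even under reversal of all axions, so $\theta=\pi=0$ is consistent. Using $V_0=(3-\varepsilon)H^2$, equation (17) reduces to

$$u'=2(w^y-w^z)u,\qquad \frac{Dw}{dN}=(\varepsilon-3)\big(2g^{-1}\partial\ln|V_0|-w\big). \tag{18}$$

Conversely, (18) implies $\varepsilon'=(\varepsilon-3)[(\ln|V_0|)'-2\varepsilon]$. So for any solution with $\varepsilon>3$, the function $H=-\sqrt{|V_0|/(\varepsilon-3)}$ obeys $(\ln|H|)'=\varepsilon$, and all the field equations hold.

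The system (18) is autonomous in $(u,w)$ and analytic near $u=0$. The Christoffel symbols are $O(u)$, so $(0,w_*)$ is a fixed point. The linearization there is triangular. It has the eigenvalue $k>0$ once and the eigenvalue $-(\varepsilon_*-3)<0$ five times.

By the unstable manifold theorem, an orbit with $u>0$ tends to this point as $N\to-\infty$, with $u$ and $w-w_*$ of order $e^{kN}$. On it $|H|=h\,e^{\varepsilon_*N}(1+O(e^{kN}))$ for some $h>0$. We now integrate $dt=dN/|H|$. Because $k>\varepsilon_*$, the error term is integrable at $N=-\infty$. With a suitable origin of time,

$$-t=\frac{e^{-\varepsilon_*N}}{\varepsilon_*h}\big(1+O(e^{kN})\big).$$

Since $a=e^{-N}$, this is the claim. ∎

Along these solutions $m^2/H^2\sim1/u$ diverges in the past, as (7) requires. The power law ends when $u$ becomes of order one.

### 5.2 Stability

We now let all ten real scalars vary. Define $\delta=w-w_*$ and the axion energy fraction $\mathcal E=(\mathcal T+V_1)/H^2\ge0$.

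**Theorem 4.** *There are constants $\eta,C>0$ with the following property. Suppose $H<0$ and $u_0+|\delta_0|+\mathcal E_0\le\eta$ at $N=0$. Then the solution continues until $u=\eta$, which takes at least $\ln(\eta/u_0)/(k+1)$ e-folds. Until then*

$$|\delta|+\mathcal E+|\varepsilon-\varepsilon_*|\le C\big[(|\delta_0|+\mathcal E_0)\,e^{-\omega N}+u\big], \tag{19}$$

*where $\omega=7$ in the magnetic model and $\omega=0$ in the electric model.*

The constants do not depend on $u_0$. Making the phase longer therefore requires no finer tuning of $\delta_0$ or $\mathcal E_0$.

**• Analysis.** We work in a small box $u,|\delta|,\mathcal E\le\eta_0$, on which all implied constants are uniform. There $(k-1)u\le u'\le(k+1)u$, and

$$2\varepsilon\ge\tfrac12g(w,w)\ge2\varepsilon_*+g_0(w_*,\delta)+O(u). \tag{20}$$

The axions evolve with the Hamiltonian $a^3(\mathcal T+V_1)$. Only the explicit dependence on $\varphi$ and $a$ therefore contributes to the change in their energy:

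$$(\mathcal T+V_1)'=w\cdot\partial(\mathcal T+V_1)+6\mathcal T. \tag{21}$$

Call $w_*\cdot\partial\ln X$ the *rate* of a monomial $X$ in the variables $e^{\varphi^I}$.

*Magnetic model.* The principal part of $\mathcal T$ is obtained by replacing $g$ with $g_0$. It is a sum of non-negative monomials of rates $2w_*^I\le12$. The principal part of $V_1$ is

$$\frac{2\lambda^2y}{sv_2}\Big[b^2(1+\alpha^2)(1+\beta^2)+(1+b^2)(\alpha^2+3u\beta^2+\alpha^2\beta^2)\Big].$$

The prefactor has rate $10$, and $b^2,\alpha^2,\beta^2,u$ have rates $0,4,-12,16$. Every monomial here is thus non-negative, with rate at most $14$.

The remainders and their $\varphi$-derivatives are bounded by $O(\sqrt u)$ times the principal parts. For the term $u\alpha\beta$ this follows from $2\sqrt{3u}\,|\alpha\beta|\le\alpha^2+3u\beta^2$. Equations (20) and (21) now give

$$\mathcal E'\le\big(18-26+O(|\delta|+\sqrt u)\big)\mathcal E\le-7\mathcal E .$$

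The same decomposition shows that $|\partial(\mathcal T+V_1)|=O(\mathcal T+V_1)$. Also $-V_0/H^2=\varepsilon-3+V_1/H^2$. So (17) becomes

$$\delta'=-(\varepsilon-3)\delta+O(u+\mathcal E), \tag{22}$$

with $\varepsilon-3\ge9$ in the box. Since $u$ is increasing, integration gives

$$\mathcal E\le\mathcal E_0e^{-7N},\qquad |\delta|\le|\delta_0|e^{-9N}+O(\mathcal E_0e^{-7N}+u).$$

Together with $\varepsilon-\varepsilon_*=O(|\delta|+u+\mathcal E)$, this proves (19) while the solution is in the box.

*Electric model.* Here $\pi_Y$ is conserved and its energy is marginal, so we separate it. Write $\mathcal T=\mathcal T_Y+\mathcal T_r$, with

$$\mathcal T_Y=\frac{y^2\pi_Y^2}{a^6g_{yy}},\qquad a^6\mathcal T_r=s^2\pi_S^2+\tfrac12v_1^2\pi_1^2+v_2^2\pi_2^2+g^{zz}\Big(z\pi_Z-\frac{g_{zy}}{g_{yy}}\,y\pi_Y\Big)^2 .$$

Set $\Omega=\mathcal T_Y/H^2$ and $\mathcal E_r=\mathcal E-\Omega$.

Because $g_{zy}=O(u)$ and $w_*^I\le0$ for $I\ne y$, we have $w\cdot\partial\mathcal T_r\le O(|\delta|)\mathcal T_r+O(u)\mathcal T$. The three monomials of $V_1$ have rates $2,6,6$, with relative corrections $O(u)$. Since $2\varepsilon_*=10$, equations (20) and (21) give

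$$\mathcal E_r'\le-3\mathcal E_r+O(u).$$

Let $\delta_\perp$ denote the components of $\delta$ other than $\delta^y$. The term $\mathcal T_Y$ sources them only at order $u$, so

$$\delta_\perp'=-(\varepsilon-3)\delta_\perp+O(u+\mathcal E_r),$$

with $\varepsilon-3\ge1$ in the box.

Finally, $\Omega'=(6+2w^y-2\varepsilon+O(u))\Omega$. In (20) we have $g_0(w_*,\delta)=2\delta^y+O(|\delta_\perp|)$. The terms linear in $\delta^y$ cancel, leaving

$$\Omega'\le O(|\delta_\perp|+u)\,\Omega .$$

While $u\le\eta$ we have $\int u\,dN\le\eta/7$. The equations above then show in turn that $\int\mathcal E_r\,dN$ and $\int|\delta_\perp|\,dN$ are $O(\eta)$. Hence $\Omega\le2\Omega_0$ for small $\eta$, and $\mathcal E=O(\mathcal E_0+u)$. Equation (22) also holds in this model, and it gives (19) in the box.

*Continuation.* In both models, choose $\eta$ so small that (19) keeps the solution strictly inside the box while $u\le\eta$. Both $w$ and $\varepsilon=|\Phi'|^2$ are then bounded. On finite intervals of $N$, the fields stay in a compact part of moduli space and $H$ stays finite and non-zero. The solution therefore continues until $u=\eta$, and $u'\le(k+1)u$ gives the stated duration. ∎

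### 5.3 Corrections to the Prepotentials

In Theorem 3, $y\to0$ in the infinite past, where a cubic prepotential is no longer a good approximation. However, any finite part of the solution can be moved to large values of all the moduli. Consider

$$K=-\ln s-\ln\big[v_2(v_1^2+\gamma_Kv_2^2)+R_1\big]-\ln\big[\mathcal F+R_2\big],\qquad W=\lambda T^1(\Pi+R_3), \tag{23}$$

for any real $\gamma_K$, and rescale

$$S=\Lambda^{12}\hat S,\qquad T^1=\Lambda^4\hat T^1,\qquad T^2=\Lambda^3\hat T^2,\qquad (Z,Y)=\Lambda^2(\hat Z,\hat Y). \tag{24}$$

**Theorem 5.** *Assume that, as $\Lambda\to\infty$, the $R_j$ and each of their derivatives in the hatted variables stay bounded on compact subsets of the moduli space of (12). Fix $N_1,\nu>0$. Then for all large $\Lambda$ there is an open set of initial data for (23) whose solutions contract with $|\varepsilon-\varepsilon_*|<\nu$ for $N_1$ e-folds. During this time the hatted fields stay in a compact set independent of $\Lambda$. In particular the ten-dimensional coupling obeys $g_s^2\propto\mathcal K/s=O(\Lambda^{-1})$.*

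**• Analysis.** By Theorem 3, the model (12) has a solution with $|\varepsilon-\varepsilon_*|<\nu/2$ on a closed interval of $N_1$ e-folds. In the hatted variables, $K$ and $W$ in (23) converge to those of (12), with all derivatives, on compact sets. This holds up to an additive constant in $K$ and a constant factor in $W$. These constants only multiply $V$, and a rescaling of time removes them. The claim follows from continuous dependence of solutions on the equations and the initial data. ∎

Both cubics occur in familiar geometries. Let $x_1,x_2>0$ be coordinates on the Kähler cone.

- The degree 18 hypersurface in $\mathbb P_{1,1,1,6,9}$ has cubic $\frac16(9x_1^3+9x_1^2x_2+3x_1x_2^2)$ [15]. This equals $y(z^2+y^2)/\sqrt3$ for $y=\frac{\sqrt3}2x_1$ and $z=x_2+\frac32x_1$. The cone is $0<u<1/3$.
- The bicubic in $\mathbb P^2\times\mathbb P^2$ has cubic $\frac32x_1x_2(x_1+x_2)$. This equals $3y(z^2-y^2)$ for $y=\frac12x_1$ and $z=x_2+\frac12x_1$. The cone is $0<u<1$.

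Their mirrors supply $\mathcal F$ for the magnetic and electric models, and either cubic can be used in the Kähler sector of (23).

The exact prepotentials add real rational quadratic and linear terms, a $\zeta(3)$ constant, and a convergent instanton series [15, 16]. The rational terms drop out of $K$. Their contribution to the magnetic superpotential is cancelled by electric torsion proportional to the same $T^1$. The torsion matrix then still has rank one, so (4) holds, and its entries can be taken to be integers. The remaining corrections are constant or exponentially small under (24), so Theorem 5 applies.

## 6 Discussion

The negative outcome of the ekpyrotic search in [3] has two causes. A power law that holds up to the crunch is impossible in any two-derivative $\mathcal N=1$ supergravity. A long transient phase is impossible in the STZ models because they cannot approach a no-scale point. The second obstruction disappears with two moduli in each sector, where the subleading term of the cubic gives slopes $c^2=26$ and $c^2=10$.

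Theorem 1 gives a precise form to the expectation of [9], and section 5 shows that the exception it leaves open is realized. The theorem also implies that the ekpyrotic scaling solutions reported for the $\mathcal N=1$ STU model in [17] cannot have $P<1/3$ in the normalization (1). We have not traced the origin of this difference.

We have not constructed compact manifolds with the required torsion, nor lifted the solutions to ten dimensions. Under (24), $m$ lies parametrically below the string scale $s^{-1/2}$ in both models. With the estimate $M_{\rm KK}^2\sim1/(sv_1)$, the ratio $m^2/M_{\rm KK}^2$ scales as $\Lambda^{-1}$ in the electric model and as $\Lambda^3$ in the magnetic one. The magnetic model would therefore have to be justified as a consistent truncation. The estimate ignores the complex structure, so it does not establish scale separation for the electric model either.

Our stability theorem covers homogeneous perturbations of the moduli, but not the $E_6$ matter fields. Their dynamics, the spectrum of density perturbations and the transition to expansion remain open.

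## A Appendix

### A.1 The Scalar Potential

Let $K=-\ln\mathcal F(z)$ with $\mathcal F$ a homogeneous cubic, and let subscripts on $\mathcal F$ denote derivatives in $z^a$. Then

$$K_a=\frac{i\mathcal F_a}{2\mathcal F},\qquad K_{a\bar b}=\frac14\Big(\frac{\mathcal F_a\mathcal F_b}{\mathcal F^2}-\frac{\mathcal F_{ab}}{\mathcal F}\Big).$$

Euler's identities $z^a\mathcal F_a=3\mathcal F$ and $\mathcal F_{ab}z^b=2\mathcal F_a$ give

$$K^{a\bar b}=2z^az^b-4\mathcal F\mathcal F^{ab},\qquad K^{a\bar b}K_a=2iz^b,\qquad K^{a\bar b}K_aK_{\bar b}=3 .$$

Expanding $D_aW=W_a+K_aW$, we find

$$K^{a\bar b}D_aW\,\overline{D_bW}=|W|^2+2|W-iz^aW_a|^2-4\mathcal F\mathcal F^{ab}W_a\overline{W_b}. \tag{25}$$

The same identity holds in the Kähler sector, and $S$ contributes $|W|^2$. The three terms $|W|^2$ cancel $-3|W|^2$, which proves (5).

### A.2 Minkowski Critical Points for STZ

Shift $T$ so that the point in question has $\mathrm{Re}\,T=0$, and write $\mathcal D=\partial_Z+3i/(2z)$. Real polynomials of degree at most three obey

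$$\mathrm{Im}\Big[\tfrac43z^2\,\overline{\mathcal DA}\,\mathcal DB-\bar AB\Big]=\tfrac23z^3\langle A,B\rangle. \tag{26}$$

By affine covariance it suffices to check this at $Z=i$ on the basis $1,Z,Z^2,Z^3$. There these take the values $1,i,-1,-i$, and $\mathcal D$ gives $\frac{3i}2,-\frac12,\frac i2,-\frac32$.

Apply (25) to the $T$ sector. By (8) and (26) the terms mixing $A$ and $B$ vanish, and

$$sV=\frac{V_H}{v^3}+\frac{V_R}{v},\qquad V_H=\frac{|A|^2}{z^3}+\frac{4|\mathcal DA|^2}{3z},\qquad V_R=\frac{4|\mathcal DB|^2}{3z}-\frac{5|B|^2}{3z^3}.$$

The conditions $V=\partial_vV=0$ imply $V_H=V_R=0$. The first of these gives $A$ a double zero at $Z$, and hence at $\bar Z$, so $A\equiv0$.

Taylor expansion of $\bar B=B(Z-2iz)$ and of its derivative gives $(\partial_Z+\frac i{2z})\mathcal DB=-\frac iz\overline{\mathcal DB}$. Also $\partial_Z\overline{\mathcal DB}=3\bar B/(4z^2)$. At $z=1$ it follows that

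$$\partial_ZV_R=-\tfrac{4i}3\big(\overline{\mathcal DB}\big)^2-\tfrac23\bar B\,\mathcal DB .$$

This vanishes only if $\mathcal DB=0$ or $|B|=2|\mathcal DB|$. But $V_R=0$ requires $4|\mathcal DB|^2=5|B|^2$. In either case $B=\mathcal DB=0$ at the point, so $B\equiv0$ as well.
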